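# TRANSIENTS OF SUBTRACTION GAMES WITH THREE MOVES: ORPHANS AND KINKS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We attach two kinds of local defect, orphans and kinks, to a subtraction game with three moves. We prove that orphans are few, and that a kink which travels far without meeting one locks the game into a short period. It follows that every three-move game, with any initial seed, is periodic after $O(c^3)$ steps, where $c$ is the largest move. The same defects yield a description of the cycles that such a game can enter.

## 1. INTRODUCTION

In a subtraction game two players take turns removing counters from a heap. The number removed must belong to a fixed finite set, and a player who cannot move loses. The sequence of outcomes is eventually periodic [G], but the pigeonhole argument which shows this bounds the length of the transient only by an exponential in the largest move $c$. Games with two moves are completely understood [BCG]. The analysis of games with three moves is a long-standing problem [AB, N].

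The work on three moves consists mainly of computations and conjectures about the period [AB, Fl, W], and of solutions for special families [CH, H, MP]. The closest to ours is that of Miklós and Post [MP]. They allow an arbitrary initial seed, solve the games $\{1,b,c\}$, and show that seeded three-move games can have superpolynomial periods. Transients of quadratic length are known to occur. To our knowledge, no polynomial upper bound on the transient has been proved for general three-move games, even without a seed.

Here we prove such a bound, for every seed and also for the nim-sequence. The bound is cubic; we do not decide whether the best exponent is 2 or 3. We also show that a cycle either has a period dividing the sum of two moves, or is a sum of three explicit sequences. This determines the order of growth of the longest periods of seeded games with coprime moves.

Section 2 contains the definitions and the statements. Section 3 lists the local facts on which the arguments rest, and the proofs are in Section 4.

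## 2. SUMMARY OF RESULTS

Let $a<b<c$ be positive integers, the *moves*, and put $s=a+b+c$. We write $a_1,a_2,a_3$ for the moves in any order, and $\{i,j,k\}$ always stands for $\{1,2,3\}$. We set
$$m_k=a_i+a_j,\qquad d_k=a_i+a_j-a_k .$$
Thus $c\ge3$, $m_k\le 2c$ and $|d_k|\le 2c$. We call the numbers $n-a_k$ the *predecessors* of $n$ and the numbers $n+a_k$ its *successors*. Together they are the *neighbors* of $n$.

A *seed* is any subset of the integer interval $[-c,-1]$. It extends uniquely to a set $P\subset[-c,\infty)$ such that, for $n\ge0$,
$$n\in P\iff\text{no predecessor of $n$ is in }P. \tag{1}$$
For the empty seed, $P$ is the set of heaps from which the player to move loses. We denote the indicator function of $P$ by $x$. The *preperiod* is the least $n_0\ge0$ such that, for some $q\geq 1$, we have $x(n+q)=x(n)$ for all $n\ge n_0$.

**Theorem 1.** *For any three moves and any seed, the preperiod is at most $200c^3$.*

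The exponent cannot be lowered below 2. The next example is one of the "ultimately bipartite" games of the kind studied in [CH], and we include it only for comparison.

**Theorem 2.** *Let $N\ge3$ be odd. With the empty seed, the game with moves $N$, $N+2$, $2N+3$ has preperiod greater than $(3N^2-4N-13)/2$.*

We now define the two defects.

**Definition 1.** An integer $p\ge0$ is an *orphan* if neither $p$ nor any of its successors is in $P$. An integer $z$ is a *kink* of *type* $(i,j)$ and *direction* $k$ if the five integers
$$z-a_k,\qquad z+a_k,\qquad z-a_i,\qquad z+a_j,\qquad z+a_i-a_j$$
all belong to $P$.

Orphans are the places where (1) fails to hold with the order of the integers reversed. We shall see that there are only $O(c)$ of them, and that a kink of direction $k$ repeats at intervals of $m_k$ until it meets one. The main step towards Theorem 1 is the following.

**Theorem 3.** *Assume $\gcd(a,b,c)=1$ and let $t\ge22c^2$. Suppose that there is no orphan in $[t-20c^2,\,t+20c^2]$, and that there is a kink of direction $k$ in $[t-2c,\,t+2c]$. Then $x(n+m_k)=x(n)$ for all $n\ge t$.*

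By a *cycle* we mean a periodic subset of $\mathbb Z$ which satisfies (1) for all $n\in\mathbb Z$. Every $P$ eventually agrees with a cycle, and every cycle arises from some seed.

**Definition 2.** Given three sequences $\varepsilon_k:\mathbb Z\to\{0,1\}$, define $f_k:\mathbb Z\to\mathbb Z$ by
$$f_k(0)=0,\qquad f_k(n+1)=f_k(n)+1+\varepsilon_k(n).$$
If the three sequences are periodic, let $q_k$ be the least period of $\varepsilon_k$, and put
$$r_k=f_k(q_k),\qquad R=r_1r_2r_3,\qquad g=R\Big(\frac{q_1}{r_1}+\frac{q_2}{r_2}+\frac{q_3}{r_3}-1\Big).$$
Note that $q_k\le r_k\le2q_k$. We call the triple *admissible* if $g$ divides each of the three integers $L_k=sq_k-a_kr_k$. A *product set* is a translate of
$$\Big\{\sum_{k=1}^3\big(sn_k-a_kf_k(n_k)\big)\ \Big|\ n_1,n_2,n_3\in\mathbb Z\Big\}$$
for an admissible triple.

**Theorem 4.** *Assume $\gcd(a,b,c)=1$. Every cycle either has a period among $a+b$, $a+c$, $b+c$, or is a product set. Conversely, every product set is a cycle, and its least period is $g$.*

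For example, the moves $1,6,14$ have the product set
$$\{0,3,7,11,15,18,20,22,27,30,35,37\}+39\mathbb Z .$$
Ward's conjecture [W] predicts that, for the empty seed and $c\ne a+b$, the period divides a sum of two moves. We do not address it here. The example shows that it does not extend to other seeds.

**Corollary 1.** *Assume $\gcd(a,b,c)=1$. The least period of a cycle is at most $\sqrt2\,s^{3/2}$ if $c<a+b$, and at most*
$$\max\{\sqrt2\,s^{3/2},\ 2s\gcd(a+b,c)\}\le2s^2$$
*in general. The exponents $3/2$ and $2$ are best possible, as the following games show.*

(i) *For even $N\ge4$, the moves $N^2-2N-1$, $N^2+1$, $N^2+2N-1$ have a cycle of least period $2N^3-3N^2-2N+1$.*

(ii) *For $N\ge3$ with $N\not\equiv2\pmod 5$, the moves $N-2$, $N+3$, $4N+2$ have a cycle of least period $5N^2-N-3$.*

Recall that the *nim-value* $\mathcal G(n)$ of a heap $n\ge0$ is the least nonnegative integer which is not the nim-value of a nonnegative predecessor of $n$.

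**Corollary 2.** *The nim-sequence of any three-move subtraction game has preperiod at most $220c^3$.*

**Remark 1.** By Theorem 1, Corollary 1 and Fact 1 below, the outcome of a heap of size $n$ in a three-move game with any seed can be found in time polynomial in $c$ and $\log n$.

## 3. PREPARATORY MATERIAL ON THE RECURRENCE

Facts 1 and 2 are standard. The remaining ones are proved in Section 4. Facts 3 to 6 hold for any moves and any seed.

**Fact 1** [G, BCG]. The sequence $x$ is eventually periodic. If $d=\gcd(a,b,c)$, then (1) splits into $d$ independent recurrences with moves $a_k/d$, one on each residue class modulo $d$. The nim-value of $n$ equals the nim-value of $\lfloor n/d\rfloor$ for the moves $a_k/d$.

**Fact 2** [Fe] (Ferguson's pairing property). $\mathcal G(n)=1$ if and only if $n\ge a$ and $\mathcal G(n-a)=0$.

In a two-move game, $p\in P$ forces $p+a_1+a_2\in P$; this is the usual way to solve those games. The next definition records how a third move can interfere.

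**Definition 3.** Put $\beta_k(p)=x(p)\,x(p+d_k)$, and let $\omega$ be the indicator function of the set of orphans. For $p\in P$ put
$$\sigma_k(p)=p+m_k-\beta_k(p)\,a_k .$$

**Fact 3.** Let $p\ge5c$.

(i) If $p\in P$, then exactly one of $p+m_k$ and $p+d_k$ is in $P$, namely $\sigma_k(p)$.

(ii) If $p\in P$ and $p-m_k$ is not an orphan, then $p$ has exactly one preimage in $P$ under $\sigma_k$.

(iii) $x(p+m_k)-x(p)=\beta_k(p+a_k)-\beta_k(p)+\omega(p)\,x(p+m_k)$.

**Fact 4.** There are at most $9c/2$ orphans in $[5c,\infty)$. If $p\ge5c$ is an orphan, then either there is an orphan in $[p-2c,p-1]$, or some predecessor of $p$ is a kink.

**Fact 5.** Let $z\ge5c$ be a kink of direction $k$.

(i) $z-m_k$ is a kink of the same type, unless there is an orphan in $[z-3c,z-1]$.

(ii) $z+m_k$ is a kink of the same type, unless there is an orphan in $[z-c,z+c]$.

**Remark 2.** If $z$ is a kink of type $(i,j)$ and direction $k$, then $\beta_j(z-a_k)=\beta_i(z+a_i-a_j)=1$. This is immediate from Definition 1.

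**Fact 6.** Let $p\in P$ with $p\ge5c$. Suppose that there is no orphan in $[p-c,p+c]$, and that $p+a_k$ is not a kink of direction $k$. Then
$$\beta_i(\sigma_jp)=\beta_i(p)\qquad\text{and}\qquad\beta_j(\sigma_ip)=\beta_j(p).$$

The last fact concerns $\mathbb Z^3$. We write $e_1,e_2,e_3$ for the standard basis, and $\mathbf 1=e_1+e_2+e_3$.

**Fact 7.** For any three sequences $\varepsilon_k$ as in Definition 2, let
$$F(n)=(n_1+n_2+n_3)\mathbf 1-\big(f_1(n_1),f_2(n_2),f_3(n_3)\big),\qquad\Pi=F(\mathbb Z^3).$$

(i) $F$ is injective, and $y\in\Pi$ if and only if none of the points $y-e_k$ is in $\Pi$.

(ii) The translations which preserve $\Pi$ are the vectors $F(\nu)$ for which $\varepsilon_k(\cdot+\nu_k)=\varepsilon_k$ for each $k$. If the three sequences are periodic, these vectors form the lattice spanned by $q_k\mathbf 1-r_ke_k$, $k=1,2,3$, and this lattice has index $g$.

## 4. PROOFS

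In the proofs of Facts 4, 5 and 6 we fix a base point, and $(u,v,w)$ denotes the base point plus $ua_1+va_2+wa_3$. Different triples may name the same integer; this does no harm. All the integers named are nonnegative, so we may use three rules.

- A neighbor of a point of $P$ is not in $P$.
- Either a point or one of its predecessors is in $P$.
- Either a point or one of its successors is in $P$, unless the point is an orphan.

*Proof of Fact 3.* If $p\in P$, the predecessors $p+a_i$ and $p+a_j$ of $p+m_k$ are not in $P$. The third predecessor is $p+d_k$, so (1) gives (i).

For (ii), the only possible preimages are $p-m_k$ and $p-d_k$. They are neighbors, so at most one is in $P$. If $p-m_k\notin P$, then it has a successor in $P$. This cannot be $p-a_i$ or $p-a_j$, so it is $p-d_k$. By (i), whichever of the two candidates is in $P$ is mapped to $p$.

For (iii), let $y=x(p)x(p+m_k)$. By (i), $x(p)=y+\beta_k(p)$. Suppose that $p\notin P$ and $p+m_k\in P$. Then $p+a_i,\ p+a_j\notin P$, so either $p+a_k\in P$ or $p$ is an orphan, and not both. The first alternative says that $\beta_k(p+a_k)=1$. Conversely, $\beta_k(p+a_k)=1$ implies $p\notin P$ and $p+m_k\in P$. Hence
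$$x(p+m_k)=y+\beta_k(p+a_k)+\omega(p)x(p+m_k),$$
and (iii) follows. □

*Proof of Fact 4.* Take an orphan $p\ge5c$ as base point. One of its predecessors is in $P$, and we number the moves so that $(0,0,-1)\in P$.

The point $(1,0,0)$ is not in $P$, and neither are its predecessors $(0,0,0)$ and $(1,0,-1)$. So $(1,-1,0)\in P$. In the same way $(-1,1,0)\in P$. The predecessors $(0,0,1)$, $(1,0,0)$, $(1,-1,1)$ of $(1,0,1)$ are then outside $P$, so $(1,0,1)\in P$. Likewise $(0,1,1)\in P$.

Thus $p+m_k\in P$ for at least two values of $k$. Now sum Fact 3(iii) over an interval $5c\le p\le M$. The sums telescope, and we get
$$\sum_p\omega(p)\,x(p+m_k)\le m_k+a_k=s .$$
Adding over $k$ shows that there are at most $3s/2\le9c/2$ orphans in $[5c,\infty)$.

We return to the single orphan $p$. Since $(0,0,1)$ and $(0,0,0)$ are not in $P$, one of $(-1,0,1)$ and $(0,-1,1)$ is in $P$. Exchanging $a_1$ and $a_2$ if necessary, we assume $(-1,0,1)\in P$.

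The successors of $(-1,-1,0)$ are $(0,-1,0)$, $(-1,0,0)$ and $(-1,-1,1)$. The successors of $(-2,0,0)$ are $(-1,0,0)$, $(-2,1,0)$ and $(-2,0,1)$. Each of these is a neighbor of one of the points $(1,-1,0)$, $(-1,1,0)$, $(-1,0,1)$ of $P$. So if there is no orphan in $[p-2c,p-1]$, then $(-1,-1,0)$ and $(-2,0,0)$ are in $P$. In that case $P$ contains
$$(-1,-1,0),\quad(-1,1,0),\quad(-2,0,0),\quad(-1,0,1),\quad(0,0,-1),$$
which says that $(-1,0,0)$ is a kink of type $(1,3)$ and direction 2. □

*Proof of Fact 5.* Take $z$ as base point, and let the type be $(1,2)$. Then $P$ contains
$$(0,0,-1),\quad(0,0,1),\quad(-1,0,0),\quad(0,1,0),\quad(1,-1,0).$$

(i) The point $(0,-1,0)$ is not in $P$, and neither are its predecessors $(-1,-1,0)$ and $(0,-1,-1)$. Hence $(0,-2,0)\in P$. Next, $(0,-1,1)$ is not in $P$, and neither are its predecessors $(0,-1,0)$ and $(0,-2,1)$. Hence $(-1,-1,1)\in P$.

The successors $(0,-1,-1)$, $(-1,0,-1)$, $(-1,-1,0)$ of $(-1,-1,-1)$ are outside $P$. So are the successors $(-1,-1,0)$, $(-2,0,0)$, $(-2,-1,1)$ of $(-2,-1,0)$. Therefore $(-1,-1,-1)$ and $(-2,-1,0)$ are in $P$, unless one of them is an orphan. Together with $(-1,0,0)$, the four points found make $(-1,-1,0)$ a kink of type $(1,2)$.

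(ii) Assume that $(1,0,0)$ and $(1,0,-1)$ are not orphans. The point $(1,0,0)$ is not in $P$, and neither are its successors $(1,1,0)$ and $(1,0,1)$. Hence $(2,0,0)\in P$. Next, $(1,0,-1)$ is not in $P$, and neither are its successors $(1,0,0)$ and $(2,0,-1)$. Hence $(1,1,-1)\in P$.

The predecessors $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ of $(1,1,1)$ are outside $P$. So are the predecessors $(0,2,0)$, $(1,1,0)$, $(1,2,-1)$ of $(1,2,0)$. Therefore $(1,1,1)$ and $(1,2,0)$ are in $P$. Together with $(0,1,0)$, the four points found make $(1,1,0)$ a kink of type $(1,2)$. □

*Proof of Fact 6.* Take $p$ as base point, and let $(i,j,k)=(1,2,3)$. By symmetry there are three cases.

Suppose $\beta_1(p)=\beta_2(p)=0$. Then $\sigma_1p=(0,1,1)$ and $\sigma_2p=(1,0,1)$. The points $\sigma_1p+d_2=(1,0,2)$ and $\sigma_2p+d_1=(0,1,2)$ are neighbors of $\sigma_2p$ and $\sigma_1p$ respectively. So they are not in $P$, as required.

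Suppose $\beta_1(p)=\beta_2(p)=1$. Then $\sigma_1p=(-1,1,1)$ and $\sigma_2p=(1,-1,1)$. The point $(0,0,1)$ is not in $P$, and neither are its successors $(0,1,1)$ and $(1,0,1)$. So $P$ contains $(0,0,2)=\sigma_1p+d_2=\sigma_2p+d_1$, as required.

Suppose $\beta_1(p)=0$ and $\beta_2(p)=1$. Then $\sigma_1p=(0,1,1)$ and $\sigma_2p=(1,-1,1)$. Assume for a moment that $(0,0,2)\in P$. Then the successors $(0,0,1)$, $(-1,1,1)$, $(-1,0,2)$ of $(-1,0,1)$ are outside $P$, so $(-1,0,1)\in P$. This makes $(0,0,1)$ a kink of type $(1,2)$, contrary to the hypothesis. Hence $\sigma_2p+d_1=(0,0,2)\notin P$, that is, $\beta_1(\sigma_2p)=0$. By Fact 3(i), $P$ then contains $\sigma_2p+m_1=(1,0,2)=\sigma_1p+d_2$, that is, $\beta_2(\sigma_1p)=1$. □

*Proof of Fact 7.* (i) Suppose $F(n)-F(n')=\eta e_1$ with $\eta\in\{0,1\}$. Put
$$\Delta_k=n_k-n'_k,\qquad\delta_k=f_k(n_k)-f_k(n'_k),\qquad S=\Delta_1+\Delta_2+\Delta_3 .$$
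Then $\delta_1=S-\eta$ and $\delta_2=\delta_3=S$. Moreover $\delta_k$ has the sign of $\Delta_k$, and $|\delta_k|\le2|\Delta_k|$.

If $S<0$, then $\Delta_2,\Delta_3\le S/2$ and $\Delta_1<0$, which is impossible. If $S>0$, then $\Delta_2,\Delta_3\ge S/2$ and $\Delta_1\ge0$. This forces $\Delta_1=0$, hence $S=\eta=1$, which contradicts $\Delta_2,\Delta_3\ge1$. So $S=0$, whence $\Delta_2=\Delta_3=\Delta_1=0$ and $\eta=0$. By symmetry, $F$ is injective and no two points of $\Pi$ differ by any $e_k$.

It remains to show that, for each $y\in\mathbb Z^3$, either $y$ or some $y-e_k$ is in $\Pi$. For $M\in\mathbb Z$, let $n_k(M)$ be the largest $n$ with $f_k(n)\le M-y_k$. Put
$$\rho_k(M)=M-y_k-f_k(n_k(M))\in\{0,1\},\qquad D(M)=\sum_kn_k(M)-M .$$
Then
$$F(n(M))=y+\rho(M)+D(M)\mathbf 1. \tag{2}$$
Each $n_k$ increases at least once in any two consecutive steps, so $D(M)\to\pm\infty$ as $M\to\pm\infty$. Choose $M$ with $D(M)\le-1$ and $D(M+1)\ge0$. Let $K$ be the set of $k$ with $\rho_k(M+1)=0$. These are the indices for which $n_k$ increases from $M$ to $M+1$, and they include every $k$ with $\rho_k(M)=1$. Since $D(M+1)-D(M)=|K|-1$, we have $|K|\ge2$.

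If $D(M)=-2$, then $|K|=3$ and $D(M+1)=0$, so $F(n(M+1))=y$. Otherwise $D(M)=-1$. If at least two coordinates of $\rho(M)$ equal 1, then (2) shows that $F(n(M))$ is $y$ or some $y-e_k$. If not, we can choose $k\in K$ with $\rho_i(M)=\rho_j(M)=0$. Since $f_k(n_k(M)+1)=M+1-y_k$, we get $F(n(M)+e_k)=y-e_k$.

(ii) The point $F(n+e_k)$ is $F(n)+\mathbf 1-e_k$ or $F(n)+\mathbf 1-2e_k$. By (i), only one of these is in $\Pi$. So the bijection $F(n)\mapsto F(n+e_k)$ is determined by the set $\Pi$ alone, and commutes with every translation $\tau$ that preserves $\Pi$.

Since $F(0)=0$, such a translation is $\tau=F(\nu)$ for some $\nu$. It follows that $F(n+\nu)=F(n)+\tau$ for all $n$, and hence $\varepsilon_k(\cdot+\nu_k)=\varepsilon_k$. The converse is clear. In the periodic case the lattice is spanned by the vectors $F(q_ke_k)=q_k\mathbf 1-r_ke_k$. Their determinant is $R(\sum q_k/r_k-1)=g$, which is positive. □

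*Proof of Theorem 3.* Number the moves so that the given kink $z$ has type $(1,2)$ and direction 3, and write $m=m_3=a_1+a_2$. Let
$$J_1=[t-19c^2,\,t+19c^2],\qquad J_2=[t-18c^2,\,t+18c^2].$$
By Fact 5, if $J_1$ contains a kink of direction $k$, then every integer of $J_1$ congruent to it modulo $m_k$ is a kink of the same type.

We apply this to $z$, noting that $a_2\equiv-a_1\pmod m$. Every integer of $J_2$ congruent to $z-a_1$ or $z+2a_1$ modulo $m$ is in $P$. By Fact 3(i), $\beta_3$ vanishes at these integers. The integers congruent to $z$ or $z+a_1$ are neighbors of these, and so are not in $P$. Thus, for $|n-t|\le16c^2$,
$$\beta_3(n)=0\quad\text{if } n\equiv z+ua_1\pmod m\ \text{ with } u\in\{-1,0,1,2\}. \tag{3}$$

We first show that $J_1$ contains no kink of direction 1 or 2. Suppose it contains one, of direction $l$. Put $m'=m_l$ and $h=\gcd(m,m')$. By Remark 2 there is an integer $y$ such that
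$$\beta_3(n)=1\quad\text{for all } n\in J_2\text{ with } n\equiv y\pmod{m'}. \tag{4}$$
A common divisor of $a_3$, $m$ and $m'$ divides all three moves, so $a_3$ is prime to $h$. Choose $n_0\in[t,t+m)$ with $n_0\equiv z-a_1\pmod m$. Then choose $e$ with $0\le e<h$ and $n_0+ea_3\equiv y\pmod h$. Define
$$H(n)=\sum_{\lambda=0}^{m'-1}\beta_3(n+\lambda m).$$
For $n=n_0,\,n_0+a_3,\dots,n_0+ea_3$, all the arguments lie in $[t,t+8c^2]$, where there are no orphans. So for these $n$, Fact 3(iii) gives
$$H(n+a_3)-H(n)=x(n+m'm)-x(n)\le1 .$$
By (3) we have $H(n_0)=0$, and hence $H(n_0+ea_3)\le e<h$. However, exactly $h$ of the $m'$ integers $n_0+ea_3+\lambda m$ are congruent to $y$ modulo $m'$. So (4) gives $H(n_0+ea_3)\ge h$, a contradiction.

We can now apply Fact 6 to the pairs of indices $(1,3)$ and $(2,3)$. Together with Fact 3(ii), it shows that $\sigma_1$, $\sigma_1^{-1}$ and $\sigma_2$ preserve the value of $\beta_3$ on $P$, as long as we stay within $16c^2$ of $t$. Modulo $m$,
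$$\sigma_1\ \text{ adds }\ a_3-a_1\ \text{ or }\ a_3-2a_1,\qquad\sigma_2\ \text{ adds }\ a_3+a_1\ \text{ or }\ a_3+2a_1. \tag{5}$$

We claim that $\beta_3$ vanishes on $[t,t+2c]$. Suppose that $\beta_3(n)=1$ for some $n$ in this interval. Since $a_1$ and $a_3$ generate $\mathbb Z/m\mathbb Z$, we can write $n\equiv z+u_0a_1-va_3\pmod m$ with $0\le v<m$. Apply $\sigma_1$ to $n$ exactly $v$ times. By (5) we reach a point congruent to $z+ua_1$, and we may choose the representative $u$ in $[-m,-1]$.

By (5) again, each application of $\sigma_2\sigma_1^{-1}$ now increases $u$ by 2, 3 or 4. So after at most $m/2$ applications we have $u\in\{-1,0,1,2\}$. In all we have made at most $2m\le4c$ steps, each of size at most $2c$, so we have stayed within $9c^2$ of $t$. Hence $\beta_3=1$ at the final point. This contradicts (3), and the claim is proved.

By the claim and Fact 3(iii), $x(n+m)=x(n)$ for $t\le n<t+c$. The recurrence (1) extends this to all $n\ge t$. □

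*Proof of Theorem 1.* Assume first that $\gcd(a,b,c)=1$. We claim that every orphan $p\ge43c^2$ is preceded by an orphan in $[p-41c^2,p-1]$.

Suppose not, and put $t=p-20c^2-1$. By Fact 4 some predecessor of $p$ is a kink, of direction $k$ say. Repeated use of Fact 5(i) produces a kink of direction $k$ in $[t-2c,t+2c]$. By Theorem 3, $x$ has period $m_k$ from $t$ on. But then $p+\lambda m_k$ is an orphan for every $\lambda\ge0$, which contradicts Fact 4. This proves the claim.

There are at most $9c/2$ orphans in $[5c,\infty)$. So by the claim, every orphan is smaller than
$$43c^2+\tfrac92c\cdot41c^2<200c^3 .$$
Therefore, for $n\ge200c^3$,
$$n\in P\iff\text{no successor of $n$ is in }P. \tag{6}$$
By Fact 1 there is $q\geq 1$ with $x(n+q)=x(n)$ for all large $n$. Downward induction using (6) extends this equality to all $n\ge200c^3$.

If $d=\gcd(a,b,c)>1$, we apply this to each of the $d$ recurrences of Fact 1. The preperiod is then at most $d\cdot200(c/d)^3\le200c^3$. □

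*Proof of Theorem 2.* For $j\geq 0$ put
$$u_j=1+j(3N+5),\qquad v_j=N-2+j(3N+3).$$
Then $v_j-u_j=N-3-2j$. Let $O$ be the set of odd integers in the intervals $[u_j,v_j]$, $0\le j\le(N-3)/2$. Let $E$ be the set of successors of points of $O$. It consists of the even integers in the intervals
$$A_j=[u_j+N,\ v_j+N+2],\qquad B_j=[u_j+2N+3,\ v_j+2N+3],$$
and any two of these intervals are at distance at least 4.

We check that $P$ is the union of $O$ and the nonnegative even integers outside $E$. Rule (1) holds at even $n$ by the definition of $E$. For odd $n>0$ we must show that $n\in O$ exactly when all the nonnegative predecessors of $n$ are in $E$.

This is clear for $n<N$. For $N\le n<2N+3$ both conditions fail, because $\min E=N+1$ and one of $n-N$, $n-N-2$ lies in $[0,N-1]$.

Let $n\ge2N+3$. If $n-N$ and $n-N-2$ are both in $E$, they lie in the same interval. If this is $A_j$, then $n-2N-3\in[u_j-1,v_j-1]$. That interval misses $E$, since for $j\geq 1$ the interval $B_{j-1}$ ends at $v_j-N\le u_j-3$. On the other hand, they both lie in $B_j$ exactly when $u_{j+1}\le n\le v_{j+1}$, and then $n-2N-3\in A_j$. This completes the check.

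So $P$ has a last odd element, namely $v_{(N-3)/2}=(3N^2-4N-13)/2$. The periodic part of $x$ must begin after it. □

*Proof of Theorem 4.* Let $P$ be a cycle. By periodicity, Facts 3 to 6 hold at every integer, and by Fact 4 there are no orphans. If there is a kink of direction $k$, then Theorem 3 shows that $m_k$ is a period.

Suppose there is no kink. Let $\pi:\mathbb Z^3\to\mathbb Z$ be the surjection $\pi(y)=y_1a_1+y_2a_2+y_3a_3$, and let $\tilde P=\pi^{-1}(P)$. For $y\in\tilde P$ put
$$\tilde\sigma_k(y)=y+\mathbf 1-\big(1+\beta_k(\pi y)\big)e_k .$$
By Fact 3 this is a bijection of $\tilde P$ which lifts $\sigma_k$. By Fact 6, $\beta_k\circ\pi$ is invariant under $\tilde\sigma_i$ and $\tilde\sigma_j$. Hence the three bijections commute.

Fix $y_0\in\tilde P$ and put $\varepsilon_k(n)=\beta_k(\pi\tilde\sigma_k^ny_0)$. Then
$$\tilde\sigma_1^{n_1}\tilde\sigma_2^{n_2}\tilde\sigma_3^{n_3}y_0=y_0+F(n),$$
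so $y_0+\Pi\subset\tilde P$. No two points of $\tilde P$ differ by any $e_k$, so Fact 7(i) gives $\tilde P=y_0+\Pi$.

Let $q$ be the least period of $P$. The translations preserving $\tilde P$ form the lattice $\pi^{-1}(q\mathbb Z)$, which has index $q$. By Fact 7(ii), the three sequences are periodic, $g=q$, and $g$ divides $\pi(q_k\mathbf 1-r_ke_k)=L_k$. Since $\pi F(n)=\sum_k(sn_k-a_kf_k(n_k))$, the set $P$ is a product set.

Conversely, take an admissible triple. The lattice of translations preserving $\Pi$ is contained in $\pi^{-1}(g\mathbb Z)$. Both have index $g$, so they are equal. In particular $\Pi=\pi^{-1}(\pi\Pi)$. By Fact 7(i), $\pi\Pi$ satisfies (1) everywhere, and its least period is $g$. □

*Proof of Corollary 1.* Since $m_k<s$, Theorem 4 leaves only product sets to consider. From $q_k/r_k\ge1/2$ we get $R\le2g$. Also $|L_k|\le sq_k$, so $g\le sq_k$ whenever $L_k\ne0$. If no $L_k$ vanishes, then
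$$g^3\le s^3q_1q_2q_3\le s^3R\le2s^3g ,$$
and $g\le\sqrt2\,s^{3/2}$.

If $L_k=0$, then $s/a_k=r_k/q_k\le2$. So $a_k=c\ge a+b$, and $L_i,L_j\ne0$. Hence
$$g^2\le s^2q_iq_j\le s^2R/r_k\le2s^2g/r_k .$$
The equality $r_k/q_k=s/c$ shows that $r_k\ge s/\gcd(a+b,c)$. Therefore $g\le2s\gcd(a+b,c)$.

For the examples, let each $\varepsilon_k$ have exactly one 1 per period, so that $q_k=r_k-1$. In both examples we number the moves in increasing order.

In (i) take $(r_1,r_2,r_3)=(N-1,N,N+1)$. Then $s=\sum R/r_k$ and $a_k=s-2R/r_k$. It follows that
$$L_1=L_2=L_3=g=2R-s=2N^3-3N^2-2N+1 .$$
The moves are odd and their greatest common divisor divides 4, so they are coprime. They also satisfy $c<a+b$.

In (ii) take $(r_1,r_2,r_3)=(N,N+1,3)$. Then $s=6N+3$, $L_3=0$ and $L_1=L_2=g=5N^2-N-3$. The moves are coprime because $5\nmid N-2$.

Both triples are admissible, and Theorem 4 applies. □

*Proof of Corollary 2.* By Fact 1 we may assume $\gcd(a,b,c)=1$. By Theorem 1 and Corollary 1, the set where $\mathcal G=0$ has a period $q\le18c^2$ from $200c^3$ on. By Fact 2, the set where $\mathcal G=1$ has period $q$ from $200c^3+c$ on. Hence so does the set $Q$ where $\mathcal G\in\{2,3\}$. Put $n_1=200c^3+2c$.

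A point $n\in Q$ has a predecessor of value 0 and one of value 1. So at most one of its predecessors is in $Q$, and we call this one its *parent*. If $n$ has no parent, then $\mathcal G(n)=2$. If it has one, then $\mathcal G(n)$ is 5 minus the value of the parent. For $n\ge n_1$, the existence of the parent and its distance from $n$ depend only on $n$ modulo $q$.

Let $n\in Q$ with $n\ge n_1+qc$, and follow its chain of parents for up to $q$ steps. The chain stays in $[n_1,\infty)$. If it stops, then $\mathcal G(n+\lambda q)=\mathcal G(n)$ for all $\lambda\ge0$.

Otherwise it reaches a point $n'\ge n_1$ whose residue modulo $q$ recurs after some number $\ell$ of further steps, of total length $wq$ say. For every $n''\ge n'$ congruent to $n'$ modulo $q$, the $2\ell$-th ancestor of $n''+2wq$ is $n''$. So $\mathcal G(n''+2wq)=\mathcal G(n'')$. It follows that $\mathcal G(n+2\lambda wq)=\mathcal G(n)$ for all $\lambda\ge0$.

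Only finitely many values of $w$ occur. So $\mathcal G$ is periodic from $n_1+qc\le220c^3$ on. □
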